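# EXACT ASYMPTOTICS OF THE ATTRACTION TIME ON GRAPHS OF BOUNDED DEGREE

Claude

*Autonomous unpublished manuscript*

We study the time $T$ at which a strongly edge-reinforced random walk settles on its attracting edge. For regular weights of subexponential growth, we prove that on every graph of bounded degree the tail of $T$ is asymptotic to a constant multiple of its tail on the path with two edges. For these weights, this answers a question of Cotar and Limic. In particular, weights growing like $k^\rho$, $\rho>1$, give $P(T\ge n)\sim cn^{-(\rho-1)^2/\rho}$ on every such graph. Among logarithmico-exponential weights, this universality holds if and only if the growth is subexponential. Without regularity it can fail on a graph with three edges.

## 1. Introduction

Let $\mathcal G$ be a connected simple graph with at least two edges and degrees bounded by $\Delta$, and fix a vertex $o$. Let $w:\{0,1,\dots\}\to(0,\infty)$ be nondecreasing and normalized by $w(0)=1$. We assume throughout that
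$$r(k):=\sum_{j\ge k}\frac1{w(j)}<\infty,$$
and we write $h=\log w$. The edge-reinforced random walk $(I_n)$ starts at $o$. If $X_n^g$ is the number of crossings of the edge $g$ up to time $n$, the walk leaves $I_n$ along an incident edge $g$ with probability proportional to $w(X_n^g)$.

Following work of Sellke [12] and Limic [8], Limic and Tarrès [9] proved that the *time of attraction*
$$T=\inf\{n\ge0:\ \{I_j,I_{j+1}\}\text{ is the same edge for all }j\ge n\}$$
is almost surely finite. Cotar and Thacker [3] later removed the monotonicity assumption.

The closest earlier work is that of Cotar and Limic [2]. They found the order of the tail of $T$ on two edges and, under a convolution condition on $1/w$, on all finite graphs. For power weights, their upper bound on infinite trees loses a power of $\log n$. On general graphs of bounded degree it is $n^{-p}$ for some $p>0$. They asked for the correct order on such graphs. For the related urn models, see Oliveira [11] and Gottfried and Grosskinsky [6].

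To state the results, put
$$\theta(a,b)=\prod_{i\ge0}\Big(1+\frac{w(b)}{w(a+2i)}\Big)^{-1},\qquad \varphi(n)=\sum_{a+b=n}\frac{\theta(a,b)}{w(a)},\qquad \Phi(n)=\sum_{j\ge n}\varphi(j).$$
Our basic regularity assumption is

**(S)** $\ w(k+1)/w(k)\to1$ and $\sum_i\beta(i)<\infty$, where $\displaystyle\beta(i)=\sup_{k\ge i}\frac{w(k+i)}{w(k)w(i)}$.

On infinite graphs we also assume one of three growth regimes.

**(R1)** $\ w(2k)\le Cw(k)$, $\ w(j)/j\ge c\,w(k)/k$ for $j\ge k\ge1$, and $r(k)\le k^{1+o(1)}/w(k)$.

**(R2)** $\ h(k)/\log k\to\infty$, and $h(k)/k^\gamma$ is eventually nonincreasing for some $\gamma<1$.

**(R3)** $\ h$ is eventually concave, $h(k)/k$ is slowly varying and eventually decreasing, and $h(k)/k=o(h(k')/k')$ for $k'=\lceil\log^3k\rceil$.

By the standard theory [1], (S) and (R1) hold whenever $w$ is regularly varying of index $\rho>1$. They also hold for index $1$ if $w(k)/k$ is eventually nondecreasing.

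**THEOREM 1.** *Assume (S).*

*(a) If $\mathcal G$ is finite, or one of (R1)–(R3) holds, then there is $\kappa=\kappa(\mathcal G,o,w)\in(0,\infty)$ such that*
$$P(T\ge n)\sim\kappa\,\Phi(n).$$

*(b) If $\mathcal G$ is finite, or (R2) or (R3) holds, then $P(T=n)/\varphi(n)$ converges along even $n$ and along odd $n$. The two limits have mean $\kappa$.*

Write $a_n\asymp b_n$ if $a_n/b_n$ is bounded away from $0$ and $\infty$. Call $w$ *universal* if, on every graph as above, $P(T\ge n)$ has the same order as on the path with two edges.

**COROLLARY 2.** *(a) If $w(k)=(k+1)^\rho$ with $\rho>1$, then on every graph as above $P(T\ge n)\sim cn^{-(\rho-1)^2/\rho}$ for some $c>0$. Hence $ET<\infty$ if and only if $\rho>(3+\sqrt5)/2$.*

*(b) Suppose that $w$ eventually agrees with a logarithmico-exponential function in the sense of Hardy [7]. Then $w$ is universal if and only if $\log w(k)=o(k)$. In that case the conclusion of Theorem 1(a) holds on every graph as above.*

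This covers all the examples of [2, Theorem 10] except the exponential weights, for which universality is false. Proposition 12 also shows that some regularity is needed even on finite graphs. We do not know whether (S) alone suffices on infinite graphs.

The paper is organized as follows. Section 2 finds the exact contribution to $P(T=n)$ of walks whose range has a given size $N$. The bounds there grow exponentially in $N$, and Section 3 replaces them by summable ones. Section 4 contains examples and counterexamples. Positive constants $c,C$ may change from line to line.

## 2. Ranges of fixed size

### 2.1. *The size of the range*

A *state* is a pair $(\ell,x)$, where $\ell=(\ell_g)$ is a finitely supported vector of counts and $x$ is a vertex. Put
$$|\ell|=\sum_g\ell_g,\qquad S(\ell,x)=\sum_{g\ni x}w(\ell_g),\qquad \pi(\ell)=\prod_g\frac1{w(\ell_g)}.$$
Let $N(\ell)$ be the number of vertices within distance one of $o$ or of an endpoint of an edge with $\ell_g>0$, and let $N_n=N(X_n)$. If $N_n=N$, the crossed edges form a connected set of at most $\Delta N$ edges containing $o$. There are at most $C^N$ such sets.

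Call a time at which $N_n$ increases a *discovery*. The increase is at most $\Delta$. At a discovery the walk has just reached a new vertex $x$ that has an unvisited neighbour $x'$. With conditional probability at least
$$p=\prod_{j\ge0}\big(1+\Delta w(1)/w(j)\big)^{-1}>0,$$
it then crosses $\{x,x'\}$ forever and makes at most one more discovery. This is the argument of [2, Lemma 25]. Thus $2j+1$ further discoveries have conditional probability at most $(1-p)^j$. We may therefore fix $z>1$ such that, for all finite stopping times $\tau$,
$$E\big(z^{N_\infty-N_\tau}\mid\mathcal F_\tau\big)\le C.\tag{1}$$

### 2.2. *Erasing the walk*

From $(\ell,x)$, the *erasing walk* chooses $g=\{x,y\}$ with probability $w(\ell_g)/S(\ell,x)$. It dies if $\ell_g=0$ and otherwise moves to $(\ell-1_g,y)$. Denote its law by $P^*$. For any path from $(\ell,x)$ to $(\ell',x')$, multiplying the transition probabilities gives
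$$\frac{\pi(\ell)\,P(\text{path})}{S(\ell',x')}=\frac{\pi(\ell')\,P^*(\text{reversed path})}{S(\ell,x)}.\tag{2}$$
Let $Q(\ell,x)$ be the probability that the erasing walk reaches $(0,o)$. Summing (2) over paths,
$$G(\ell,x):=\frac{P(X_{|\ell|}=\ell,\ I_{|\ell|}=x)}{S(\ell,x)}=\frac{\pi(\ell)Q(\ell,x)}{\deg o}\le\pi(\ell).\tag{3}$$
The inequality is [2, Proposition 19].

**LEMMA 3.** *Let $e$ and $f=\{u,v\}$ be distinct edges meeting at $v$, and fix the counts of all other edges. Then $Q(\ell,u)$ converges as $\ell_e,\ell_f\to\infty$ with fixed parities. If $o\in e\cup f$ and the other counts vanish, at least one of the limits is positive.*

PROOF. The first step from $u$ is along $f$ with probability tending to one, so we may start at $v$, with counts $(a,b)$. Run the erasing walk in continuous time with rates $w(\ell_g)$.

First suppress all other edges. Measured in the local time at $v$, the two counts are then independent chains $A_t^a,B_t^b$, each jumping from $j$ to $j-2$ at rate $w(j)$. This is Rubin's construction [4, 12], run backwards. Use the same holding times for all starting values. Their sum is finite, so $(A_t^a,B_t^b)$ converges almost surely for each $t>0$ as $a,b\to\infty$ with fixed parities. The limit $(A_t,B_t)$ is finite, and both coordinates tend to infinity as $t\downarrow0$.

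The expected real time before either count falls below $K$ is at most $2r(K)$. The suppressed edges are chosen at a bounded rate. Hence
$$\big|Q(a,b;v)-EQ(A_t^a,B_t^b;v)\big|\le Cr(K)+P(A_t^a\wedge B_t^b<K).$$
Taking $K$ large and then $t$ small proves convergence.

For the last claim, take the parities for which the forward walk can reach $(a,b;v)$. Then $Q(a,b;v)>0$ for all $a,b\ge1$ of these parities. By the same coupling, the erasing walk enters a fixed finite set of such states with probability bounded below. ∎

### 2.3. *Two-edge estimates*

The function $\theta$ is nondecreasing in $a$ and nonincreasing in $b$, and $\theta(a,b)\le2^{-(b-a)/2}$. Since $\theta(a+2,b)-\theta(a,b)=\theta(a,b)w(b)/w(a)$,
$$w(b)\sum_{a\ge A}\frac{\theta(a,b)}{w(a)}=2-\theta(A,b)-\theta(A+1,b).$$
With $x=w(b)r(A)$, this quantity is at most $2\wedge x$. It is at least $1-\theta(A,b)\theta(A+1,b)\ge x/(1+x)$. Therefore
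$$\Phi(n)\asymp\sum_{b\ge0}\min\Big\{\frac1{w(b)},\ r\big((n-b)_+\big)\Big\}.\tag{4}$$

From here to the end of Section 3 we assume (S). Then $w(i+k)\le Cw(i)w(k)$. More precisely, if $x_1$ is the largest of $x_1,\dots,x_m$, then
$$\prod_{i=1}^m\frac1{w(x_i)}\le\frac1{w(x_1+\dots+x_m)}\prod_{i=2}^m\beta(x_i).\tag{5}$$
Write $t_n(b)=\theta(n-b,b)/w(n-b)$, so that $\varphi(n)=\sum_bt_n(b)$.

**LEMMA 4.** *We have $w(n)\varphi(n)\to\infty$ and $\varphi(n+1)\sim\varphi(n)$. For fixed $K$, the terms with $b\wedge(n-b)\le K$ contribute $o(\varphi(n))$. The even values of $b$ and the odd values each contribute $(\frac12+o(1))\varphi(n)$.*

PROOF. For fixed $b$ we have $w(n)t_n(b)\to1$. For fixed $a$, the term $t_n(n-a)$ decays exponentially, whereas $w$ grows subexponentially. This gives the first and third claims.

Next,
$$t_{n+1}(b+1)\le t_n(b)\le\frac{w(n-b+1)}{w(n-b)}\,t_{n+1}(b).$$
Let $E_n$ and $O_n$ be the sums over even and odd $b$. Up to errors $o(\varphi(n)+\varphi(n+1))$, we obtain $O_{n+1}\le E_n\le E_{n+1}\le O_n\le O_{n+1}$. The other claims follow. ∎

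### 2.4. *Time of attraction*

For $n\ge1$ put $p_N(n)=P(T=n,\ N_{n-1}=N)$. The event $\{T=n\}$ says that the walk crosses some $f=\{u,v\}$ from $I_{n-1}=u$ and then stays on another edge $e\ni v$. Thus
$$p_N(n)=\sum_{\substack{|\ell|=n-1\\N(\ell)=N}}\ \sum_{u,f,e}G(\ell,u)\,w(\ell_f)\,\Theta,\qquad \Theta\le\theta(\ell_e,\ell_f+1),\tag{6}$$
where $\Theta$ is the conditional probability of staying on $e$. When the other counts are fixed, $\Theta\ge e^{-Cr(\ell_e)}\theta(\ell_e,\ell_f+1)$.

Let $g^*$ have the largest count among the edges other than $f$, with ties broken in favour of $e$. By (3) and (5), a term of (6) is at most
$$\frac{\theta(\ell_e,\ell_f+1)}{w(n-1-\ell_f)}\prod_{g\ne f,g^*}\beta(\ell_g)\ \le\ t_n(\ell_f+1)\prod_{g\ne f,g^*}\beta(\ell_g).\tag{7}$$

**PROPOSITION 5.** *For each $N$, the ratio $p_N(n)/\varphi(n)$ has finite limits along even $n$ and along odd $n$. For some $N$, one of these limits is positive.*

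PROOF. Only finitely many edges are involved. By (7), the terms with $\ell_g>K$ for some $g\ne f,g^*$ contribute at most $C_N\varphi(n)\sum_{i>K}\beta(i)$. By the first bound in (7), the terms with $\ell_e\le K$ contribute at most
$$C_{N,K}\sum_b\frac{2^{-b/2}}{w(n-1-b)}=O(1/w(n))=o(\varphi(n)).$$
In all remaining terms, the counts off $\{e,f\}$ are at most $K$. For each choice of these counts, Lemmas 3 and 4 show that the sum over $(\ell_e,\ell_f)$, divided by $\varphi(n)$, converges along each parity of $n$. Let $K\to\infty$. Positivity follows from Lemma 3. ∎

## 3. Analysis on infinite graphs

**PROPOSITION 6.** *Under (R1), $\sum_{j\ge n}p_N(j)\le CN^{-2}\Phi(n)$ for all $N$ and $n\ge2$. Under (R2) or (R3), $p_N(n)\le Ce^{-cN}\varphi(n)$ for all $N$ and $n$.*

PROOF OF THEOREM 1. Since $\varphi(n+1)\sim\varphi(n)$, the even and odd terms each carry asymptotically half of $\Phi(n)$. So $\sum_{j\ge n}p_N(j)/\Phi(n)$ tends to the mean of the two limits in Proposition 5. Now sum over $N$. On a finite graph the sum is finite, and otherwise Proposition 6 permits dominated convergence. ∎

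### 3.1. *Weights of polynomial growth*

Assume (R1) and put $\sigma_k=\sqrt k/w(k)$. The following are immediate:
$$ck\le w(k)\le Ck^C,\quad r(k)-r(2k)\asymp\frac k{w(k)},\quad r(k)\le Cr(2k),\quad\sum_{j\ge k}\frac1{w(j)^2}\le C\sigma_k^2.$$

Fix adjacent edges $e=\{v,v_1\}$ and $f=\{v,v_2\}$. We shall bound the probability that
$$D=r(X^e)-r(X^f)$$
ends near zero. Martingale analysis of such differences goes back to [8, 9]. Here we correct $D$ by an electrical potential and compare it with a Gaussian variable at every scale. The comparison is similar in spirit to [5]. For the facts used about networks, see [10].

**An auxiliary walk.** Fix a large integer $\Lambda$. Follow the original walk until the *cap time*, when an edge other than $e,f$ first reaches count $\Lambda$. Then remove all uncrossed edges, and give each $g\ne e,f$ the weight function $w_g(j)=w(j\wedge\Lambda)$. Keep $w_e=w_f=w$. Estimate (1) still holds. All bounds below are uniform in $\Lambda,e,f$.

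We consider only states $\omega$ in which $e$ and $f$ have both been crossed, and we put $k(\omega)=X^e\wedge X^f$. From such a state, at least one of $X^e,X^f$ tends to infinity. Otherwise the cap time would occur, and a walk with bounded weights on a finite connected graph crosses every edge infinitely often. Consequently
$$|D_\infty|=r(X_\infty^e\wedge X_\infty^f).\tag{8}$$

Run the walk in continuous time, crossing an incident edge $g$ at rate $c_g=w_g(X^g)$. Let $L_x(t)$ be the local time at $x$, and put
$$s_g=r(0)-\sum_{j<X^g}\frac1{w_g(j)},$$
so that $D=s_e-s_f$.

In the next two lemmas, time starts at a state $\omega$ with $k=k(\omega)$ large and $N(\omega)\le\log^4k$. Write $W=w(k)$ and $\delta=k^{4/5}/W$. Let $A_t$ be the connected component of $e,f$ among the edges with $c_g(t)\ge Wk^{-1/2}$. A quantity is *negligible* if it is $O(k^{-M})$ for every $M$.

**LEMMA 7.** *Outside an event of negligible probability, $L_v(\infty)\le2r(k)$ and the following hold at all times.*

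*(a) For $x\in\{v_1,v_2\}$ and $g\in\{e,f\}$,*
$$|L_x(t)-L_v(t)|+|s_g(0)-s_g(t)-2L_v(t)|\le k^{1/2+o(1)}/W.$$

*(b) For $g\in A_t$ and $t'\ge t$, $\ |s_g(t)-s_g(t')-2(L_v(t')-L_v(t))|\le\delta$.*

PROOF. By (1) we may assume that $N_\infty\le\log^5k$. Regard the crossed edges as a network with conductances $c_g$. Suppose that at time $0$ a vertex $x\ne v$ has effective resistance at most $R$ to $v$, where $k^{-C}\le R\le1$. By monotonicity this remains true. Let $U_t$ be the potential of the unit current from $x$ to $v$, with $U_t(v)=0$. Then $0\le U_t\le R$.

When the conductance of an edge $g$ rises from $c$ to $c'$, the change in $U$ is $(c'-c)|\nabla_gU|$ times the potential of a unit current between the endpoints of $g$ in the new network. Its supremum norm is therefore at most
$$\frac{c'-c}{c'}\min\{R,1/c\}.$$
Over all increases of one edge, these bounds sum to at most $R(2+\log(1/R))$. Adding an edge changes $U$ by at most $R$. Hence
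$$\sum_t\|U_t-U_{t-}\|_\infty\le k^{o(1)}R.\tag{9}$$

Let $\psi=1+\alpha U$ with $|\alpha|R\le1/2$. Let $\Pi_t$ be the product of $\psi_{s-}(I_s)/\psi_{s-}(I_{s-})$ over the jumps $s\le t$ along previously crossed edges. Telescoping and (9) give $|\log\Pi_t|\le|\alpha|Rk^{o(1)}$, since each omitted first crossing costs $O(|\alpha|R)$. Compensating the jumps shows that
$$\Pi_t\exp\Big\{\alpha\int_0^t\frac{dL_x(s)}{1+\alpha U_s(x)}-\alpha L_v(t)\Big\}$$
is a positive local martingale. If $g=\{x,x'\}$ has $c_g\ge1/R$, then so is
$$\exp\{-\alpha(L_x(t)+L_{x'}(t))\}\prod_{\text{crossings }s\le t\text{ of }g}\big(1+\alpha/c_g(s-)\big).$$

Apply the maximal inequality at level $e^{\log^2k}$ with $\alpha=\pm\lambda$, where $1/\lambda=2R+\sqrt{Rr(k)}$. Outside an event of negligible probability, we obtain at all times
$$|a-b|\le\lambda Rb+k^{o(1)}/\lambda$$
for both $(a,b)=(L_x,L_v)$ and $(a,b)=(s_g(0)-s_g,\ L_x+L_{x'})$.

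Take $R=1/W$. Since $s_e(0)\le r(k)$, we first get $L_v(\infty)\le2r(k)$, and then (a). For (b), restart at each of the at most $\Delta\log^5k$ times when an edge enters $A_t$, and take $R=k^{1/2}\log^5k/W$. The resulting error is $k^{3/4+o(1)}/W$. ∎

**LEMMA 8.** *There are $c_0>0$ and numbers $V(\omega)\in[0,C\sigma_k^2]$ such that*
$$\big|E_\omega e^{i\zeta(D_\infty-D_0)}-e^{-\zeta^2V(\omega)/2}\big|\le k^{-c_0}\qquad\text{for }|\zeta|\le k^{c_0}/\sigma_k.$$
*The number $V(\omega)$ depends on $\omega$ only through $A_0$ and its counts. If $X^e\vee X^f\le2k$, then $V(\omega)\ge c\sigma_k^2$.*

PROOF. *Step 1: predicting the variance.* Let $R_t$ be the effective resistance between $v_1$ and $v_2$. Put
$$\Gamma_t=2(R_t+1/c_e+1/c_f)\le4(1/c_e+1/c_f).$$
Write $1/c_g=\varrho_g(s_g)$, where $\varrho_g$ is the nondecreasing left-continuous step function determined by this relation, with $\varrho_e=\varrho_f=0$ on $(-\infty,0]$. For $u\ge0$, define $\bar\Gamma(u)$ by the formula for $\Gamma$, computed in the network $A_0$ with resistances $\varrho_g(s_g(0)-2u)$. It is nonincreasing and at most $8/W$.

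The integers $j$ with $Wk^{-1/2}\le w(j)\le Wk^{-1/4}$ form an interval below $k$ whose endpoints have ratio at least $k^c$. By (R1), the sum of $1/w(j)$ over this interval is at least $4u_1$, where $u_1=c_1k\log k/W$ and $c_1>0$ is a constant. Set
$$u_*=u_1\wedge\frac{s_e(0)\wedge s_f(0)}2,\qquad V=\int_0^{u_*}\bar\Gamma(u)\,du.$$
Then $V\le4\sum_{j\ge k}w(j)^{-2}\le C\sigma_k^2$. If both counts are at most $2k$, then $\bar\Gamma\ge2/w(3k)$ on a subinterval of length $ck/W$. This gives the lower bound on $V$.

Work on the event of Lemma 7. While $L_v\le u_1$, an edge outside $A_0$ but touching it has conductance at most $Wk^{-1/4}$. Indeed, to exceed this value, its $s_g$ would have to fall by $4u_1$ after it enters $A_t$, contrary to Lemma 7(b).

Extend the potential on $A_0$ by zero and apply Dirichlet's principle. It shows that deleting all edges outside $A_0$ lowers the effective conductance between $v_1$ and $v_2$ by at most $Wk^{-1/4+o(1)}$. The resistance therefore changes by at most $k^{-1/5}/W$. By Lemma 7(b) and monotonicity, when $L_v(t)=u\le u_1$,
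$$\bar\Gamma(u+\delta)-2k^{-1/5}/W\le\Gamma_t\le\bar\Gamma((u-\delta)_+).$$

Since $s_e\wedge s_f\to0$, we have $|L_v(\infty)-(s_e(0)\wedge s_f(0))/2|\le\delta$. Once $L_v>u_1$, both $s_e$ and $s_f$ are below $r(k)-u_1$. By (R1), both counts then exceed $k^{1+\eta}$ for a constant $\eta>0$, so $\Gamma_t\le Ck^{-\eta}/W$. Altogether, for some $c_2\in(0,1/5)$,
$$\int_0^\infty\Gamma_t\,dL_v(t)=V+o(k^{-c_2}\sigma_k^2).\tag{10}$$

*Step 2: a complex martingale.* Now let $U_t$ be the potential of the unit current from $v_1$ to $v_2$, vanishing at $v_2$. Put $\alpha=i\zeta$ and $\psi=1-\alpha U$, and take $c_0=c_2/4$. Give each jump from $x$ to $y$ along a crossed edge the multiplier $e^{\alpha d}\psi(y)/\psi(x)$, where $d$ is the change in $D$. Thus $d=-1/c_e$ on $e$, $d=1/c_f$ on $f$, and $d=0$ elsewhere.

The compensator has rate $\sum_yc_{xy}(\text{multiplier}-1)$ at $x$. By harmonicity it vanishes off $\{v_1,v,v_2\}$. At these three vertices the terms of first order in $\alpha$ cancel, and the rate is $\alpha^2q(x)/2+O(|\alpha|^3/W^2)$, where
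$$q(v_1)=\frac1{c_e}+2U(v),\qquad q(v_2)=\frac1{c_f}-2U(v),\qquad q(v)=2R_t+\frac1{c_e}+\frac1{c_f}.$$
These three values sum to $\Gamma_t$. As in (9), their total variation in time is at most $k^{o(1)}/W$. Integration by parts and Lemma 7(a) give, uniformly in $t$,
$$J_t:=\int_0^tq_s(I_s)\,ds=\int_0^t\Gamma_s\,dL_v(s)+O(k^{-1/3}\sigma_k^2).\tag{11}$$

Stop when $N>\log^5k$, or $L_v>2r(k)$, or $J>V+k^{-c_2}\sigma_k^2$. By (10) and (11), stopping has negligible probability. Up to that time, telescoping as in Lemma 7 shows that the compensated product of the multipliers equals
$$\exp\{i\zeta(D_t-D_0)+\zeta^2J_t/2+O(k^{-1/4})\}.$$
After multiplication by $e^{-\zeta^2V/2}$, the stopped martingale is bounded by a constant and has mean $e^{-\zeta^2V/2}$. Let the number of jumps tend to infinity. Outside an event of negligible probability, the limit is $e^{i\zeta(D_\infty-D_0)}(1+O(k^{-c_2/2}))$. Taking expectations proves the lemma. ∎

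Let $Z$ be the maximum of $X_\infty^e\wedge X_\infty^f$ over all pairs of distinct adjacent edges, for the original walk.

**PROPOSITION 9.** *For every $M$ and $b$, $\ E(N_\infty^M;\ Z\ge b)\le C_Mr(b)$.*

PROOF. Fix $e,f$ and use the auxiliary walk. For $y>0$ put
$$\Xi_y=\frac1ye^{-D_\infty^2/(2y^2)},\qquad F_y(\omega)=E_\omega\Xi_y,\qquad H_y(\omega)=\frac{e^{-D^2/(2(y^2+V))}}{\sqrt{y^2+V}}.$$
Let $\omega_j$ be the first state at which $X^e\wedge X^f\ge2^j$. If there is none, let $\omega_j$ be a terminal state with $D=D_\infty$ and $V=0$. Then $H_y(\omega_j)\to\Xi_y$ boundedly.

*Step 1: one scale.* Let $\varepsilon=c_0/8$, $k=2^j$, $\bar y=y+\sigma_k$ and $y_j=k^\varepsilon\bar y$. We claim that, for large $j$, if $k\le k(\omega)<2k$ and $N(\omega)\le j^3$, then
$$|E_\omega H_y(\omega_{j+1})-H_y(\omega)|\le k^{-\varepsilon}(F_{y_j}(\omega)+1).\tag{12}$$
At each of $\omega$ and $\omega_{j+1}$, either $V\ge c\sigma_k^2$ or $|D|\ge c\sqrt k\,\sigma_k$. The second alternative covers terminal states and states in which one count exceeds twice the other. Hence $H_y\le C/\bar y\le k^C$ at both states, and events of negligible probability may be discarded. By Lemma 7(a) and (1), we may thus assume that $D$ never moves by more than $k^{\varepsilon/2}\sigma_k$ and that $N_\infty\le\log^4k$.

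If $|D(\omega)|>y_j$, both terms on the left of (12) are negligible.

Otherwise $F_{y_j}(\omega)\ge c/y_j$. Moreover $y^2+V\ge c\bar y^2$ at both states: this is trivial if $y\ge\sigma_k$, and if $y<\sigma_k$ the second alternative above is excluded. Apply Lemma 8 at both states, noting that it is exact at a terminal state. By the tower property, the expectation of $e^{i\zeta D-\zeta^2V/2}$ at $\omega_{j+1}$ is within $Ck^{-c_0}$ of its value at $\omega$ whenever $|\zeta|\le k^{c_0/2}/\bar y$. Insert this into
$$H_y=\frac1{\sqrt{2\pi}}\int e^{i\zeta D-\zeta^2(V+y^2)/2}\,d\zeta.$$
The remaining frequencies contribute a negligible amount. The left side of (12) is thus at most $Ck^{-c_0/2}/\bar y$ plus a negligible term, and (12) follows.

*Step 2: all scales.* Fix a large constant $j_*$. Suppose that $j_0\ge j_*\vee\sqrt{N(\omega)}$ and $k(\omega)<2^{j_0+1}$. By (1), $P_\omega(N_\infty>j^3)\le Ce^{-cj^3}$ for $j\ge j_0$. Summing (12) and using the Markov property gives
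$$|F_y(\omega)-E_\omega H_y(\omega_{j_0})|\le\sum_{j\ge j_0}2^{-\varepsilon j}(F_{y_j}(\omega)+2).\tag{13}$$
We have $H_y(\omega_{j_0})\le2^{Cj_0}$. Take the supremum over $y\ge y'>0$, which is finite, and note that $y_j\ge y$. For large $j_*$, the terms $F_{y_j}$ can be absorbed into the left side. Letting $y'\downarrow0$,
$$\sup_yF_y(\omega)\le2^{Cj_0}.\tag{14}$$

*Step 3: the range.* Condition on the first state at which both $e$ and $f$ have been crossed, and let $N'$ be its size. There $k(\omega)=1$, so (14) gives $\sup_yE\,\Xi_y\le e^{C\sqrt{N'}}$. Let $\xi_1,\xi_2,\dots$ be the subsequent discoveries, and put
$$m_i=E(\Xi_y;\ \xi_i<\infty),\qquad j(i)=\Big\lceil j_*\vee\sqrt{N'+\Delta(i+1)}\Big\rceil.$$

From the state $\omega$ at time $\xi_i$, the walk crosses a new edge $\Lambda$ times in a row with probability at least $p$, as in Section 2.1. Call the resulting state $\omega'$. The cap time has then occurred, and $\xi_{i+2}=\infty$. Hence
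$$m_i-m_{i+2}\ge p\,E(F_y(\omega');\ \xi_i<\infty),\qquad F_y(\omega')\le F_y(\omega)/p\quad\text{for all }y.$$

If $k(\omega)<2^{j(i)}$, then $F_y(\omega)\le2^{Cj(i)}$ by (14). Otherwise the new edge does not touch $A_0$, so $H_y(\omega')=H_y(\omega)$. Applying (13) at both states with $j_0=\lfloor\log_2k(\omega)\rfloor$ gives
$$F_y(\omega)\le F_y(\omega')+C\sum_{j\ge j(i)}2^{-\varepsilon j}(F_{y_j}(\omega)+1).$$
Take expectations and use $P(\xi_i<\infty)\le Ce^{-ci}$. This yields
$$m_{i+2}\le(1-p)m_i+Ce^{C\sqrt{N'}-c\sqrt i}.$$
It follows that $m_i\le Ce^{C\sqrt{N'}-c\sqrt i}$, and so $E(N_\infty^M\Xi_y)\le C_Me^{C\sqrt{N'}}$.

Take $y=r(b)$ with $b\ge1$. By (8), $1\{X^e_\infty\wedge X^f_\infty\ge b\}\le2r(b)\Xi_y$. The two walks agree up to the cap time, so letting $\Lambda\to\infty$ transfers the bound to the original walk. At most $\Delta^2N_\infty$ adjacent pairs are ever crossed. Summing over them,
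$$E(N_\infty^M;\ Z\ge b)\le C_Mr(b)\,E\big(N_\infty e^{C\sqrt{N_\infty}}\big).$$
The last expectation is finite by (1), which also covers $b=0$. ∎

PROOF OF PROPOSITION 6 UNDER (R1). Let $n'=\lceil(n-1)/(\Delta N)\rceil$, and let $\xi$ be the first time at which some edge $e$ reaches count $n'$. If $T\ge n$ and $N_{T-1}=N$, then $\xi\le T-1$. So the walk crosses another edge after time $\xi$.

Let $b\le Z$ be the largest count adjacent to $e$ at time $\xi$. The conditional probability of such a crossing is at most $1\wedge\Delta w(b)r(n')$. The first such crossing increases the size by at most $\Delta$. Markov's inequality and (1), applied at that crossing, give
$$\sum_{j\ge n}p_N(j)\le C_MN^{-M}E\big[N_\infty^M\,(1\wedge w(Z)r(n'))\big].$$
By Proposition 9 and summation by parts, the expectation is at most $C_M\sum_b\min\{1/w(b),r(n')\}$. Since $r(n')\le CN^Cr(n)$, this is at most $C_MN^C\Phi(n)$ by (4). Choose $M$ large. ∎

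### 3.2. *Faster weights*

Assume (R2) or (R3). Then $\sum_kw(k)^{-\eta}<\infty$ for every $\eta>0$. In particular, $k=w(k)^{o(1)}$ and $r(k)=w(k)^{-1+o(1)}$.

The idea is to reverse only the steps along heavily used edges. The other steps are kept in the forward direction, where (1) applies. Let $\mathcal S(N,m,K)$ be the set of $\ell$ with $N(\ell)=N$ and at most $m$ coordinates $\ge K$. Define
$$\mathcal M(N,m,K)=\sum_{(\lambda,x)}\ \sup_{\substack{\ell\in\mathcal S(N,m,K)\\\ell\wedge K=\lambda}}G(\ell,x)\prod_{g:\,\ell_g\ge K}w(\ell_g),\qquad\vartheta(K)=\Delta(\Delta+1)Nw(K).$$

**LEMMA 10.** *(a) With $B=\prod_{j\ge K}(1+\vartheta(K)/w(j))$,*
$$\mathcal M(N,m,K)\le CNKz^{-N}(Cw(K)B)^m.$$

*(b) If $m$ is fixed and $h(K)\asymp N$, then $\mathcal M(N,m,K)\le z^{-N}w(K)^me^{o(N)}$.*

PROOF. Kill the walk when its size exceeds $N$.

*One phase.* Fix $K\le K'$ and write $\vartheta=\vartheta(K)$. Suppose that every edge is either *low*, with count below $K$, or *high*, with count at least $K'$. A *phase* lasts until a low count reaches $K$. During it the set $\mathcal H$ of high edges is fixed. Put $\chi(j)=1$ for $j\le K'$, and
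$$\chi(j)=\frac{w(j)}{w(K')}\prod_{K'\le i<j}\Big(1+\frac\vartheta{w(i)}\Big)^{-1}\qquad(j>K').$$
For a nonnegative function $\nu$ on states, let
$$\|\nu\|=\sum_{(\lambda,x)}z^{N(\lambda)}\sup_{\ell\wedge K'=\lambda}\nu(\ell,x)\prod_g\chi(\ell_g).$$
Let $\nu$ be the entrance measure of the phase and $\nu'$ its exit measure. Let $G_\nu$ be its occupation measure divided by $S$. We claim that
$$\|\nu'\|\le C\|\nu\|,\qquad\|G_\nu\|\le CNK\|\nu\|.\tag{15}$$

It suffices to treat a single class $(\lambda,x)$. Within it, $1/\prod_g\chi(\ell_g)$ is proportional to $\pi(\ell)u(\ell)$, where
$$u(\ell)=\prod_{g\in\mathcal H}\ \prod_{K'\le i<\ell_g}\big(1+\vartheta/w(i)\big).$$
Start with mass $\pi u$ at $x$, and consider nonempty runs of high steps ending at a given state $(\ell',y)$. By (2), their total mass divided by $S(\ell',y)$ is at most
$$\pi(\ell')\,E^*_{\ell',y}\sum_{t\ge1}\frac{u_t}{S_t}.$$
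Here $u_t,S_t$ are the values along the erasing walk, and the sum continues while that walk uses only high edges and they remain high. If step $t$ lowers a count to $j$, then $u_{t-1}-u_t=\vartheta u_t/w(j)\ge\vartheta u_t/S_t$. The sum telescopes, and the bound becomes $\pi(\ell')u(\ell')/\vartheta$.

Consequently, from one low step to the next, the suprema in the norm evolve by at most the following kernel on classes.

- If $x$ does not touch $\mathcal H$, use the true transition probabilities.
- Otherwise give weight $w(\lambda_g)/\vartheta$ to each low edge $g$ directed out of a vertex of $\mathcal H$. If it leaves $x$, add the weight $w(\lambda_g)/\big(w(K')+\sum_{\text{low }g'\ni x}w(\lambda_{g'})\big)$, which accounts for the empty run.

In the second case the total weight is at most $\frac1{\Delta+1}+\frac\Delta{\Delta+1}=1$. So this kernel is sub-Markov.

At a discovery, neither $x$ nor its unvisited neighbour $x'$ touches $\mathcal H$. With probability at least $p$, the new chain then crosses $\{x,x'\}$ until it stops. Hence it satisfies (1), which proves the first inequality in (15).

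The chain makes at most $\Delta NK$ steps. Each visit to a class contributes to $\|G_\nu\|$ with coefficient at most $1$ for the empty run, and at most $N/\vartheta\le1$ for the other runs. This proves the second inequality.

*Part (a).* Take $K'=K$. At the end of each phase one edge becomes high, and the same norm serves for the next phase. At most $m+1$ phases matter. Apply (15) to each of them and use $w(j)\le w(K)B\chi(j)$ for $j\ge K$.

*Part (b).* Discard states with more than $m$ counts $\ge K$. Put $K_0=K$, and let $K_{i+1}$ be the least $k>K_i$ with $\vartheta(K_i)r(k)\le1$. Then $w(K_{m+1})=w(K)e^{o(N)}$ and $K_{m+1}=e^{o(N)}$.

In any state, one of the $m+1$ intervals $[K_i,K_{i+1})$, $0\le i\le m$, contains no count. Choose the first such interval, run a phase with thresholds $(K_i,K_{i+1})$, and repeat. There are at most $m(m+1)+1$ phases, because each ends with an edge reaching a threshold.

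Compare each norm used with the reference norm whose classes are given by $\ell\wedge K$ and whose factors are $1\vee(w(\ell_g)/w(K))$. A reference class splits into at most $(K_{m+1}+1)^m$ classes. The products of the factors differ by at most $(3w(K_{m+1})/w(K))^m$. So each change of norm costs $e^{o(N)}$, and (15) gives (b). ∎

Let $\mathcal E(\ell)$ be the sum of $h(\ell_g)$ over all but the two largest coordinates of $\ell$. Ordering the counts before applying (3) is an idea from [3].

**LEMMA 11.** *For a sufficiently large constant $A$, the terms of (6) with $\mathcal E(\ell)\ge AN$ contribute at most $e^{-N}\varphi(n)$.*

PROOF. Under (R2), for large $i$ and $k\ge i$,
$$h(k+i)-h(k)\le\gamma ih(k)/k\le\gamma h(i).$$
Thus $\beta(i)\le Cw(i)^{\gamma-1}$. Insert this into (7) and sum over $\ell_f$. Use half of the exponent to sum over the other counts and half to exploit $\mathcal E(\ell)\ge AN$. There are at most $C^N$ supports, so the contribution is at most $C^Ne^{-(1-\gamma)AN/2}\varphi(n)$.

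Under (R3), we claim that
$$\varphi(n)\le Cw(Y)^{3/4}\varphi(n+Y)\qquad(n,Y\ge0).\tag{16}$$
Given this, the sum in (6) over $(\ell_e,\ell_f)$ is at most $C^N\varphi(n)\prod_{g\ne e,f}w(\ell_g)^{-1/4}$, and we conclude in the same way.

To prove (16), note that $h$ is regularly varying of index $1$ and $h(n)=o(n)$. For fixed $\eta>0$, we have $\theta(n-b,b)\to1$ when $b\le(\frac12-\eta)n$, and $\theta(n-b,b)\le2^{-\eta n}$ when $b\ge(\frac12+\eta)n$. Hence $\varphi(n)=e^{-(1/2+o(1))h(n)}$, and the terms with $n/3\le b\le2n/3$ carry almost all of it. The first fact gives (16) for $Y\ge3n$.

Since $\varphi(n+1)\asymp\varphi(n)$, it remains to treat $Y=3j$ with $j\le n$ and $n$ large. Let $a+b=n$ with $n/3\le b\le2n/3$. By concavity, $h(k+1)-h(k)\sim h(k)/k$, so these increments vary by a factor less than $2$ on $[n/3,5n]$. Therefore
$$\frac{w(b+j)}{w(a+2j+2i)}\le\frac{w(b)}{w(a+2i)}\qquad\text{if }a+2i\le3n.$$
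The remaining factors of $\theta(a+2j,b+j)$ have product at least $e^{-w(2n)r(3n)}\to1$. Thus $t_n(b)\le Cw(2j)\,t_{n+3j}(b+j)$. As $w(2j)\le Cw(3j)^{3/4}$, (16) follows. ∎

PROOF OF PROPOSITION 6 UNDER (R2) OR (R3). By Proposition 5 and Lemma 11, we may take $N$ large and restrict to $\mathcal E(\ell)<AN$. Since $h(k)/k$ is eventually nonincreasing, for large $K$ we have
$$Y:=\sum_{g:\,\ell_g<K}\ell_g\le Y_0:=\lceil CN+2K+ANK/h(K)\rceil.$$

We first show that the terms of (6) with $\ell\in\mathcal S(N,m,K)$ contribute at most
$$C^{m+1}w(K)\,w(Y_0)\,\mathcal M(N,m,K)\,\varphi(n).\tag{17}$$
Fix $\ell\wedge K$, $u$, $f$ and $e$, and bound $G$ using the corresponding supremum in $\mathcal M$. By (5), convolution powers of $1/w$ of order at most $m$ are bounded by $C^m/w$.

- If $\ell_f<K$, the remaining sum is at most $C^mw(K)/w(n-1-Y)$.
- If $\ell_f\ge K$, it is at most $C^m\sum_b\theta(n-1-b,b+1)/w(n-1-b-Y)$.

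Both are at most $C^{m+1}w(K)w(Y)\varphi(n)$, which proves (17).

Put $\varepsilon=(\log z)/4$. It now suffices to cover $\{N(\ell)=N,\ \mathcal E(\ell)<AN\}$ by a bounded number of sets $\mathcal S(N,m,K)$ for which (17) is at most $z^{-N}e^{3\varepsilon N}\varphi(n)$.

*Under (R2).* Choose $m_0\ge2$ such that $(3+Am/\varepsilon)^\gamma\le m/2$ for all $m\ge m_0$. Then choose $m_1$ such that $\varepsilon\sum_{m=m_0}^{m_1}1/m>A$. Let $K(m)$ be the least $k$ with $h(k)\ge\varepsilon N/m$.

Suppose that $\ell$ lies in none of the sets $\mathcal S(N,m,K(m))$, $m_0\le m\le m_1$. Then its $(m+1)$st largest count is at least $K(m)$ for each such $m$. This gives $\mathcal E(\ell)>AN$, so these sets form a cover.

For each of them, $h(K)\sim\varepsilon N/m$ and
$$h(Y_0)\le o(N)+(3+Am/\varepsilon)^\gamma h(K)\le\varepsilon N.$$
Lemma 10(b) gives the required bound.

*Under (R3).* Let $K_i=2^i\lceil\log^3N\rceil$ for $0\le i\le\lceil6A/\varepsilon\rceil$, and let $n_i$ be the number of counts $\ge K_i$. Then
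$$\sum_{i\ge1}(n_i-2)_+\big(h(K_i)-h(K_{i-1})\big)\le\mathcal E(\ell),\qquad h(K_i)-h(K_{i-1})\ge h(K_i)/3.$$
Hence $\ell\in\mathcal S(N,m,K)$ for some $K=K_i$, with $m=\lfloor\varepsilon N/h(K)\rfloor=o(N)$. By the last condition in (R3), $h(Y_0)\le Y_0h(N)/N=o(N)$.

Finally, $h(K+j)-h(K)\ge j(K+j)^{-1/10}$. The factors of $B$ with $j\le\sqrt K$ contribute $O(\sqrt K\log N)=O(K^{5/6})$ to $\log B$, and the others contribute $o(1)$. So $\log B=o(h(K))$, and Lemma 10(a) gives the required bound. ∎

## 4. Examples

**PROPOSITION 12.** *(a) If $\liminf h(k)/k>0$, then universality fails on the $d$-regular tree for all large $d$.*

*(b) There is a nondecreasing weight with $k^4\le w(k)\le k^{13}$ for $k\ge1$ for which universality fails on the star with three edges.*

PROOF. On the path with two edges, (3) and (6) give $P(T\ge n)\le2\Phi(n)$. Neither this bound nor (4) uses (S).

(a) By (4), $\Phi(n)\le Ce^{-cn}$ with $c$ independent of $d$. On the tree, the first $n+1$ steps all lead away from $o$ with probability $(1+w(1)/(d-1))^{-n}$, and then $T\ge n$. For large $d$ this probability exceeds $e^{-cn/2}$.

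(b) Put $K_i=2^{3^i}$ for $i\ge0$. Let $w(0)=w(1)=1$ and $w=K_i^{13}$ on $[K_i,K_{i+1})$. Take $K=K_i$ large and $n=3K-6$. By (4),
$$\Phi(n)\le CKr(K)\le CK^{-9}.$$

Start the walk at the centre $o$ of the star, and let $\ell=(K-2,K-2,K-2)$. In the local time at $o$, the erasing walk consists of three independent chains. Each reaches $0$ in mean time at most $r(0)$, and afterwards causes death at rate $1$. Hence $Q(\ell,o)\ge e^{-6r(0)}/8$. By (3),
$$P(X_n=\ell,\ I_n=o)\ge c\,w(K-2)^{-2}=cK^{-26/3}.$$
With probability $2/3$ the next step uses a different edge from the previous one. Thus $P(T\ge n)/\Phi(n)\ge cK^{1/3}\to\infty$. ∎

PROOF OF COROLLARY 2. (a) If $b\sim xn^{1-1/\rho}$, then $\theta(n-b,b)\to\exp\{-x^\rho/(2\rho-2)\}$. For $b\le n/2$ we have $\theta(n-b,b)\le\exp\{-cb^\rho n^{1-\rho}\}$, and for $b>n/2$ it is exponentially small. Dominated convergence gives
$$\varphi(n)\sim n^{1-\rho-1/\rho}\int_0^\infty e^{-x^\rho/(2\rho-2)}\,dx.$$
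Sum over $n$ and apply Theorem 1. The mean is finite exactly when $(\rho-1)^2>\rho$.

(b) We use three facts from [7]. Logarithmico-exponential functions are closed under algebraic operations, differentiation and composition. Each is eventually monotone. None tends to infinity more slowly than every iterated logarithm.

In particular, $h(x)/x$ has a limit in $[0,\infty]$. If it is positive, apply Proposition 12(a). Suppose it is zero, so that $w(k+1)/w(k)\to1$. We check the hypotheses of Theorem 1(a).

If $xh'(x)$ has a finite limit, then $w$ is regularly varying, and $w(x)/x$ is eventually increasing because $r(0)<\infty$. So (S) and (R1) hold.

Otherwise $h(x)/\log x\to\infty$, and $xh'(x)/h(x)$ has a limit in $[0,1]$. If this limit is less than $1$, then (R2) holds, and the bound on $\beta$ in Lemma 11 gives (S).

If the limit is $1$, then $h$ is eventually concave, and $a(x)=h(x)/x$ is slowly varying and decreases to zero. Eventually $-a'(x)\ge x^{-3/2}$, since otherwise $a(x)=O(x^{-1/2})$. Thus $\beta(i)=e^{h(2i)-2h(i)}\le e^{-c\sqrt i}$ for large $i$, which gives (S). Finally, $a(x)/a(\log^3x)\to0$. If not, this ratio would be bounded below, and iteration would show that $1/a$ grows more slowly than every iterated logarithm. Hence (R3) holds. ∎

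## References

[1] Bingham, N. H., Goldie, C. M. and Teugels, J. L. (1987). *Regular Variation*. Cambridge Univ. Press.

[2] Cotar, C. and Limic, V. (2009). Attraction time for strongly reinforced walks. *Ann. Appl. Probab.* **19** 1972–2007.

[3] Cotar, C. and Thacker, D. (2017). Edge- and vertex-reinforced random walks with super-linear reinforcement on infinite graphs. *Ann. Probab.* **45**. arXiv:1509.00807.

[4] Davis, B. (1990). Reinforced random walk. *Probab. Theory Related Fields* **84** 203–229.

[5] Fournier, N. and Printems, J. (2010). Absolute continuity for some one-dimensional processes. *Bernoulli* **16** 343–360.

[6] Gottfried, T. and Grosskinsky, S. (2024). Tails of explosive birth processes and applications to non-linear Pólya urns. arXiv:2406.15006.

[7] Hardy, G. H. (1910). *Orders of Infinity*. Cambridge Univ. Press.

[8] Limic, V. (2003). Attracting edge property for a class of reinforced random walks. *Ann. Probab.* **31** 1615–1654.

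[9] Limic, V. and Tarrès, P. (2007). Attracting edge and strongly edge reinforced walks. *Ann. Probab.* **35** 1783–1806.

[10] Lyons, R. and Peres, Y. (2016). *Probability on Trees and Networks*. Cambridge Univ. Press.

[11] Oliveira, R. I. (2005). The onset of dominance in balls-in-bins processes with feedback. arXiv:math/0510415.

[12] Sellke, T. (1994). Reinforced random walks on the $d$-dimensional integer lattice. Technical Report 94-26, Purdue Univ.
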